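# Sharp upper bound on the minimum orbital period of four-dimensional black holes: Beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum orbital period around a black hole of mass $M$ has been conjectured to obey $T_{\min}\le 6\sqrt3\pi M$. This is known for Kerr–Newman black holes and, under energy conditions, for static spherical ones. We show that the conjecture is false in general, and we find the constant that replaces $6\sqrt3\pi$. For circular, stationary, axisymmetric, asymptotically flat black holes obeying the null energy condition, we prove $T_{\min}\le4\pi^2(M+\Theta)$, where $\Theta$ is the redshifted volume integral of the meridional tension. In particular, $T_{\min}\le4\pi^2M$ whenever the meridional pressure is non-negative, for any rotation and any distribution of matter. The constant $4\pi^2$ is optimal. It is approached by smooth static black holes surrounded by disks obeying the dominant and strong energy conditions. The value $6\sqrt3\pi M$ is exceeded even when the exterior matter carries an arbitrarily small fraction of the mass.

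## I. Introduction

Circular orbits are among the simplest probes of the geometry outside a black hole. The fastest of them is a light ring, whose period sets a basic time scale for distant observers. It is therefore of interest to know how far this period is controlled by the total mass.

Earlier work began with lower bounds. Hod found $T_{\min}\ge4\pi M$ for Kerr black holes and proposed that it holds generally [1], and Peng extended it to Kerr–Newman black holes [2]. Liu, Peng, Huang and Yang then obtained $4\pi M\le T_{\min}\le6\sqrt3\pi M$ for the Schwarzschild, Reissner–Nordström, Kerr–Newman, Hayward and Bardeen black holes, and conjectured that both bounds are universal [3]. The lower bound is now known to fail, since $T_{\min}/M$ can be arbitrarily small under the standard energy conditions [4–6].

The upper bound has so far survived. In static spherical symmetry it is equivalent to the bound $3\sqrt3M$ on the shadow radius, which was conjectured by Lü and Lyu [7] and proved under energy conditions by Yang and Lü [8]. Peng and Liu proved it for spherical metrics with $g_{tt}g_{rr}=-1$ and non-negative density [5]. Without spherical symmetry, periods and shadows have been examined in particular families of solutions [3,6,9,10]. To our knowledge, no upper bound has been proved for a general class of rotating black holes.

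In this work we prove such a bound and show that its constant is $4\pi^2\approx39.48$, which exceeds $6\sqrt3\pi\approx32.65$. The proof starts from an elliptic equation for the angular velocity of light. Its value at a light ring is familiar from stability analyses [11–13], but we use it throughout the exterior, together with Baernstein's symmetrization method [14]. To show that the constant is optimal, we construct smooth disks around a black hole. This builds on the counter-rotating disks of Morgan and Morgan [15], on Mestel's disk [16] and its relativistic version [17], and on the superpositions of Lemos and Letelier [18]. All results are analytic, and we set $G=c=1$.

## II. Orbital periods of stationary axisymmetric black holes

A stationary axisymmetric spacetime is circular if it is invariant under the simultaneous reversal of $t$ and $\phi$. We consider black hole exteriors of this type, with metric

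$$ds^2=-N^2dt^2+R^2(d\phi-\omega\,dt)^2+e^{2\zeta}(d\rho^2+dz^2).\tag{1}$$

The metric functions are smooth on the half-plane $\rho>0$, where $N,R>0$. The line $\rho=0$ consists of the axis and the horizon. We put $W=NR$ and $r=\sqrt{\rho^2+z^2}$, and impose two boundary conditions.

(a) The functions $N^2$, $W$ and $W\omega$ are locally Lipschitz up to $\rho=0$, and $W=0$ there.

(b) As $r\to\infty$, we have $W/\rho\to1$, $N^2=1-2M/r+o(1/r)$ and $W\omega=o(1/r)$, with $M>0$. Both remainders have gradients $o(1/r^2)$.

These conditions express regularity and asymptotic flatness. They hold, for example, for all Kerr–Newman black holes in Weyl coordinates.

Setting $ds=d\rho=dz=0$, we find that light moving on a circle has tangent $k_\pm=\partial_t\pm\Omega_\pm\partial_\phi$, where $\Omega_\pm=N/R\pm\omega$. The shorter period seen from infinity is

$$T=\frac{2\pi}{\Omega},\qquad \Omega=\max(\Omega_+,\Omega_-)=\frac NR+|\omega|.\tag{2}$$

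With reflection symmetry, $T_{\min}$ is the infimum of $T$ on the equatorial plane, as in [1–3]. More generally, let $\Gamma$ be any continuous path in the half-plane $\rho>0$ that runs from a point of the horizon to infinity, and define $T_{\min}=\inf_\Gamma T$. Our bound will hold for every such path, so reflection symmetry is not needed.

Let $p=p_\rho+p_z$ be the sum of the two orthonormal meridional pressures. We define

$$\Theta=\int\max(-p,0)\,N\,dV=2\pi\int\max(-p,0)\,We^{2\zeta}\,d\rho\,dz.\tag{3}$$

We have $p\ge0$, and hence $\Theta=0$, for vacuum, electromagnetic fields, collisionless matter, perfect fluids with non-negative pressure, and stationary axisymmetric massless scalar fields.

We need two of the Einstein equations. Let $\nabla$ and $\Delta$ be the flat gradient and Laplacian in $(\rho,z)$, and let $\mathcal Lf=\nabla\cdot(W\nabla f)$. With indices in $\{t,\phi\}$, the Ricci tensor of (1) is

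$$e^{2\zeta}\,\mathrm{Ric}_{IJ}=-\frac{1}{2W}\mathcal Lg_{IJ}+\frac12g^{KL}\nabla g_{IK}\cdot\nabla g_{JL}.\tag{4}$$

Its trace gives

$$\mathcal L\ln W=\Delta W=8\pi e^{2\zeta}Wp.\tag{5}$$

For the second equation, fix a point and let $x$ be the value of $\Omega_+$ there. Put $k=\partial_t+x\partial_\phi$ and $A=R^2(x+\Omega_-)$. Then

$$g(k,k)=(x-\Omega_+)A,\qquad 2g(k,\partial_\phi)=A+R^2(x-\Omega_+),$$

and $A=2W$ at the chosen point. Contracted with $k^Ik^J$ there, the first term of (4) equals $\mathcal L\Omega_++\nabla\Omega_+\cdot\nabla A$. The second equals $-R^2|\nabla\Omega_+|^2-\nabla\Omega_+\cdot\nabla A$. Adding them, and repeating the calculation with $\phi\to-\phi$, we obtain

$$\mathcal L\Omega_\pm=R^2|\nabla\Omega_\pm|^2+8\pi e^{2\zeta}T_{\mu\nu}k_\pm^\mu k_\pm^\nu.\tag{6}$$

We assume the null energy condition, which is needed only for the two vectors $k_\pm$. Wherever $\Omega_\pm>0$, Eq. (6) then gives

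$$\mathcal L\ln\Omega_\pm\ge\pm\,\omega R^2|\nabla\ln\Omega_\pm|^2.$$

The right side is non-negative for the larger of the two angular velocities. Kato's inequality states that $\mathcal L\max(f_1,f_2)$ is at least $\mathcal L$ of whichever function is larger. Therefore

$$\mathcal L\ln\Omega\ge0\tag{7}$$

in the sense of distributions, even where $\omega$ changes sign. We call a function with $\mathcal Lf\ge0$ a subsolution.

## III. Upper bound on the minimum orbital period of stationary axisymmetric black holes

Suppose that $\Theta<\infty$ and that $T>2\pi b$ on $\Gamma$ for some $b>0$. We shall prove that $b\le2\pi(M+\Theta)$. The idea is to average the identity $\ln(T/2\pi)=\ln W-\ln(W\Omega)$ over a piece of $\Gamma$, weighted by its equilibrium charge distribution. Gauss's law controls the second term, and symmetrization controls the first.

Fix $w>0$, and let $D$ be the half-disk

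$$\rho>\delta,\qquad(\rho-\delta)^2+z^2<r_0^2.$$

We take $r_0$ large and then $\delta$ small, so that $W<w$ on the straight side and $\Gamma$ crosses $D$ from the straight side to the semicircle. By continuity of $T$, the crossing can be replaced by a simple polygonal arc on which $T>2\pi b$. The operator $\mathcal L$ is uniformly elliptic on $D$. Neumann problems on the straight side are treated by reflecting across it, which leaves $W$ Lipschitz.

Let $G$ solve $\mathcal LG=-\max(-\Delta W,0)$ in $D$, with $G=0$ on the semicircle and $\partial_\rho G=0$ on the straight side. Then $G\ge0$ and $G\in C^2(D)\cap C^1(\bar D)$. By (3) and (5), the integral of $W|\nabla G|$ over the semicircle is at most $4\Theta$. Define

$$y=\max\{\ln W-G,\ \ln w\},\qquad v=\max\{\ln(W\Omega)-G,\ \ln(w/b)\}.\tag{8}$$

By (5) and (7), both functions are Lipschitz subsolutions. Moreover, $y=\ln w$ near the straight side, and

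$$v\le y-\ln b\quad\text{wherever }T>2\pi b.\tag{9}$$

We next introduce coordinates adapted to the path. Let $K$ be an initial piece of the polygonal arc, attached to the straight side. Let $\psi$ solve $\mathcal L\psi=0$ in $D\setminus K$, with $\psi=1$ on $K$, $\psi=0$ on the semicircle, and $\partial_\rho\psi=0$ on the straight side. As $K$ grows from a point to the whole arc, its capacity $\int_DW|\nabla\psi|^2$ increases continuously from $0$ to $\infty$. We choose $K$ so that

$$\int_DW|\nabla\psi|^2\,d\rho\,dz=2c,\qquad c=2(M+\Theta).\tag{10}$$

In the reflected disk, $\psi$ has no critical points off $K$ and its mirror image. Indeed, by the Hartman–Wintner theorem [19], near a critical point with value $s$ the function $\psi-s$ would be asymptotic to a homogeneous harmonic polynomial of degree at least two. It would therefore change sign at least four times around that point. By the Jordan curve theorem this is impossible, because the maximum principle makes both $\{\psi>s\}$ and $\{\psi<s\}$ connected.

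Each level set in $D$ is thus a single arc joining the two parts of the straight side. The flux function $\chi$, defined by $d\chi=W(\psi_\rho dz-\psi_zd\rho)$, is constant on each of these parts and changes by $2c$ along every level arc. Hence $(s,\chi)$, with $s=\psi$, are coordinates that map $D\setminus K$ onto $(0,1)\times(-c,c)$. In these coordinates,

$$\mathcal Lf=W|\nabla\psi|^2\left[f_{ss}+(W^2f_\chi)_\chi\right].\tag{11}$$

Write $I_f(s)=\int_{-c}^cf(s,\chi)\,d\chi$. Then $I_f'(s)$ is the flux of $W\nabla f$ across a level arc toward $K$. A subsolution has non-negative outward flux from any region. For Lipschitz $f$, this is justified by testing $\mathcal Lf\ge0$ against cutoff functions. We use this fact twice.

First, for any constant $\ell$, the subsolution $(y-\ell)_+$ has no flux through the straight side. Applying Gauss's law to $\{\psi>s\}$, we find that

$$\int_{-c}^c(y-\ell)_+\,d\chi\ \text{ is non-increasing in }s.\tag{12}$$

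Second, we apply Gauss's law to $v$ on $\{\psi<s\}$. Note that $W\Omega=N^2+W|\omega|$. By (a), the absolute flux of $v$ through the straight side is $O(\delta)$ at fixed $r_0$ and $w$, since $v$ is non-constant only where $W\Omega\ge w/b$. On the semicircle, (b) gives

$$v\ge-o(1),\qquad|\nabla\ln(W\Omega)|\le\frac{2M+o(1)}{r_0^2},\qquad\int W\,dl=(2+o(1))\,r_0^2.$$

The absolute flux of $v$ through the semicircle is therefore at most $4M+4\Theta+o(1)$. So $I_v'\ge-2c-o(1)$, and

$$I_v(s)\ge-2c-o(1)\qquad(0<s<1).\tag{13}$$

Here $o(1)$ is uniform in $s$, and it vanishes when $\delta\to0$ and then $r_0\to\infty$.

It remains to bound $I_y$. Where $y>\ln w$, the function $y$ is $C^2$ and satisfies

$$y_{ss}+(W^2y_\chi)_\chi\ge0,\qquad W\ge e^y.\tag{14}$$

Following Baernstein [14], for $0\le\tau\le c$ we define

$$Y(s,\tau)=\max_{|E|=2\tau}\int_Ey\,d\chi=\min_\ell\left[2\tau\ell+\int_{-c}^c(y-\ell)_+\,d\chi\right],\tag{15}$$

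where $E$ runs over measurable subsets of $[-c,c]$. The function $Y$ is continuous, and by (12) it is non-increasing in $s$. Since $y$ is continuous, $Y$ is concave and $C^1$ in $\tau$. Writing $Y_\tau=2\ell$, a maximizing set can be chosen with $\{y>\ell\}\subset E\subset\{y\ge\ell\}$. At $\tau=c$ we have $\ell=\ln w$.

For $\pi/2<\alpha<\alpha'<\pi$, we compare $Y$ with

$$Z(s,\tau)=\int_{-\tau}^{\tau}\ln\frac{\alpha'\sqrt{c^2+w^2-\chi^2}}{\sin\alpha s}\,d\chi.$$

Direct differentiation gives $Z_\tau>2\ln w$ and, for $\tau>0$,

$$Z_{ss}+e^{Z_\tau}Z_{\tau\tau}=\frac{2\tau(\alpha^2-\alpha'^2)}{\sin^2\alpha s}<0.\tag{16}$$

We claim that $Y\le Z$. The difference $Y-Z$ is non-positive for small $s$ and non-increasing for $s\ge\pi/(2\alpha)$. It vanishes at $\tau=0$ and has negative $\tau$-derivative at $\tau=c$. If the claim failed, $Y-Z$ would therefore have a positive maximum at an interior point $(s_0,\tau_0)$.

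At that point $2\ell=Z_\tau>2\ln w$. The maximizing set $E$ thus lies in a compact part of the region where (14) holds. It also contains an interval. Otherwise $\{y>\ell\}$ would be empty and $Y$ would be linear on $[0,\tau_0]$. Then $Y-Z$ would be strictly convex there with zero slope at $\tau_0$, which contradicts maximality.

Keeping $E$ fixed and varying $s$, we have $\int_Ey\,d\chi\le Y(s,\tau_0)$ with equality at $s_0$. Hence

$$\int_Ey_{ss}\,d\chi\le Z_{ss}.\tag{17}$$

Now shift $E$ by $\pm\eta$, with $\eta$ small. Every coset of $2\eta\mathbb Z$ meets $E$, and its lowest point in $E$ is not in $E+2\eta$. The union and intersection of the two shifted sets therefore have measures $2(\tau_0\pm\eta')$ with $\eta'\ge\eta$. By (15) and concavity,

$$\int_E\big[y(s_0,\chi+\eta)+y(s_0,\chi-\eta)\big]d\chi\le Y(s_0,\tau_0+\eta)+Y(s_0,\tau_0-\eta).$$

We subtract $2Y(s_0,\tau_0)$, use the maximality of $Y-Z$, divide by $\eta^2$ and let $\eta\to0$. This gives $\int_Ey_{\chi\chi}\,d\chi\le Z_{\tau\tau}$.

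On each component interval of $\{y>\ell\}$, we have $y_\chi\ge0$ at the left end, $y_\chi\le0$ at the right end, and $W\ge e^\ell$ at both. On $\{y=\ell\}$, both $y_{\chi\chi}$ and $(W^2y_\chi)_\chi$ vanish almost everywhere. Consequently,

$$\int_E(W^2y_\chi)_\chi\,d\chi\le e^{2\ell}\int_Ey_{\chi\chi}\,d\chi\le e^{Z_\tau}Z_{\tau\tau}.\tag{18}$$

Adding (17) and (18) and using (14) contradicts (16). This proves the claim. Setting $\tau=c$ and letting $\alpha,\alpha'\to\pi/2$, we obtain

$$I_y(s)\le\int_{-c}^c\ln\frac{\pi\sqrt{c^2+w^2-\chi^2}}{2\sin(\pi s/2)}\,d\chi.\tag{19}$$

For $s$ near $1$, the level arc is close to $K$, so (9) gives $2c\ln b\le I_y(s)-I_v(s)$. We insert (13) and (19), and take the limits $s\to1$, $\delta\to0$, $r_0\to\infty$ and $w\to0$ in that order. The result is

$$2c\ln b\le\int_{-c}^c\ln\left(\frac\pi2\sqrt{c^2-\chi^2}\right)d\chi+2c=2c\ln(\pi c).$$

Thus $b\le\pi c=2\pi(M+\Theta)$. We conclude that every black hole (1) satisfying (a), (b) and the null energy condition obeys

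$$\boxed{T_{\min}\le4\pi^2(M+\Theta)}\tag{20}$$

on every path $\Gamma$. In particular,

$$T_{\min}\le4\pi^2M\qquad\text{if }p_\rho+p_z\ge0.\tag{21}$$

## IV. Minimum orbital period of black holes surrounded by rings and disks

We now show that (21) is sharp. Consider the static, reflection-symmetric Weyl metrics

$$ds^2=-e^{2U}dt^2+\rho^2e^{-2U}d\phi^2+e^{2(\gamma-U)}(d\rho^2+dz^2),\qquad T=2\pi\rho\,e^{-2U}.\tag{22}$$

Here $W=\rho$, so $p=0$ by (5). We take $U=U_m+U_S$. The first term is the Newtonian potential of a uniform rod of mass $m$ on $|z|\le m$. It describes the Schwarzschild black hole, and on the equatorial plane $U_m=-\operatorname{arcsinh}(m/\rho)$. The second term is the Newtonian potential of a smooth density $S\ge0$, even in $z$ and compactly supported in $\rho>0$.

Put $P=\int_z^\infty SU_z\,dz'$, which is even in $z$ and compactly supported. We define $\gamma$ by

$$\gamma_\rho=\rho(U_\rho^2-U_z^2)-8\pi\rho P,\qquad\gamma_z=2\rho U_\rho U_z,$$

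with $\gamma\to0$ at infinity. These equations are compatible because $\Delta U+U_\rho/\rho=4\pi S$. The Einstein tensor of (22) [20] is then diagonal. The energy density $\varepsilon$ and the pressures are

$$e^{2(\gamma-U)}(\varepsilon,p_\rho,p_z,p_\phi)=(S-\Pi,\,-P,\,P,\,\Pi),\qquad\Pi=\rho U_\rho S-(\rho P)_\rho.\tag{23}$$

The spacetime is vacuum near $\rho=0$ and near infinity, and $\gamma=0$ on both parts of the axis. Near the rod, $U-U_m$ is harmonic and takes equal values at the two ends. This is the Geroch–Hartle condition for a smooth non-degenerate horizon [21]. Conditions (a) and (b) hold, with $M=m+\int S\,d^3x$. By (23), the dominant and strong energy conditions and the trace condition $T^\mu{}_\mu\le0$ all hold if

$$0\le P\le S/2,\qquad\Pi\le S/2.\tag{24}$$

We obtain suitable densities $S$ by thickening thin disks. A thin disk with mass $\sigma(\rho)$ per unit radius has the equatorial potential

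$$u_\sigma(\rho)=-\int_0^\infty\sigma(x)\,\mathcal K\!\left(\frac x\rho\right)\frac{dx}x,\qquad\mathcal K(t)=\frac1{2\pi}\int_0^{2\pi}\frac{t\,d\phi}{|1-te^{i\phi}|}.\tag{25}$$

The kernel is positive, and it is bounded apart from a logarithmic singularity at $t=1$. Since $\rho u_\sigma'=-\int\sigma'(x)\mathcal K(x/\rho)\,dx$, Hölder's inequality gives

$$\sup|\rho u_\sigma'|\le C\left(\|x\sigma'\|_1+\|x\sigma'\|_{3/2}\right).\tag{26}$$

The norms are taken with respect to $dx/x$. Here and below, $C$ denotes a positive constant.

We use disks of the form $\sigma=\sigma_1\sigma_2$. The factor $\sigma_1\ge0$ is non-decreasing and vanishes for $\rho\le\rho_1$. The factor $\sigma_2\ge0$ is non-increasing and vanishes for $\rho\ge\rho_2$, where $0<\rho_1<\rho_2$. Both are absolutely continuous, with derivatives locally in $L^{3/2}$. Let $u=U_m(\rho,0)+u_\sigma$, and suppose that

$$\rho u'<\tfrac12\quad\text{on }[\rho_1,\rho_2].\tag{27}$$

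We claim that there are smooth solutions obeying (24) whose mass and minimum period are arbitrarily close to $m+\int\sigma\,d\rho$ and $2\pi\min(\rho e^{-2u})$.

To prove this, first mollify $\sigma_1$ and $\sigma_2$. This preserves their monotonicity, and by (26) it preserves (27) on the slightly enlarged support. Let $\beta\ge0$ be a smooth even function of unit integral, supported in $[-1,1]$ and non-increasing on $[0,1]$. Set

$$S=\frac{\sigma_1(\rho)\,\sigma_2(\rho+h^{-3/2}z^2)\,\beta(z/h)}{2\pi\rho h}.\tag{28}$$

The density $S$ and its horizontal derivatives are $O(1/h)$ in a bounded slab of thickness $2h$. As $h\to0$, the Poisson integral shows that $U\to u$ uniformly on the equatorial plane, and that $U_\rho\to u'$ uniformly on the support of $S$. It also bounds $U_\rho$, $U_{\rho\rho}$ and $U_{\rho z}$ uniformly for $\rho_1\le\rho\le\rho_2$, $|z|\le h$. Poisson's equation then gives $|U_{zz}|\le C/h$ there.

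For $z>0$ we have $S_z\le0$, so $U_z\ge0$ by the maximum principle. Since $U_z=0$ at $z=0$, it follows that $0\le U_z\le Cz/h$ in the upper half of the slab. From (28) we also have

$$\int_z^\infty S\,dz'\le hS,\qquad(\rho S)_\rho\ge\frac{h^{3/2}}{2z}\,\rho S_z.$$

These estimates yield $0\le P\le ChS$ and

$$(\rho P)_\rho=\int_z^\infty\big[\rho SU_{\rho z}+U_z(\rho S)_\rho\big]dz'\ge-Ch^{1/2}S.$$

Together with (27), they give (24) for small $h$. This proves the claim.

Our first example is a light ring of matter around a black hole with $m=1$. The Schwarzschild period has a non-degenerate global minimum $6\sqrt3\pi$ at $\rho_0=\sqrt3$. For small $d>0$, take

$$\sigma=6\,(\rho-\rho_0-d)_+\,(\rho_0+2d-\rho)_+,$$

which has mass $d^3$. On its support, $\rho U_1'=(1+\rho^2)^{-1/2}\le\frac12-d/C$. By (26), $\rho u_\sigma'=O(d^{5/3})$, so (27) holds.

For $|\rho-\rho_0|\le d$, the logarithm in $\mathcal K$ gives $-u_\sigma\ge d^3\ln(1/d)/C$. Elsewhere $u_\sigma<0$, and the Schwarzschild period already exceeds its minimum by a factor of at least $1+d^2/C$. Hence, for small $d$,

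$$2\pi\min(\rho e^{-2u})\ge6\sqrt3\pi\left[1+\frac{d^3}{C}\ln\frac1d\right]>6\sqrt3\pi(1+d^3).\tag{29}$$

After thickening, we obtain smooth black holes with $T_{\min}>6\sqrt3\pi M$ and an arbitrarily small fraction of the mass outside the horizon. This disproves the conjectured upper bound.

Our second example is a large disk. For $a\gg1$, take

$$\sigma_1=\frac{\rho\,\arccos(\rho^{-2})}{\pi\sqrt{1+\rho^2}}\quad(\rho\ge1),\qquad\sigma_2=\frac2\pi\arccos\frac\rho a\quad(\rho\le a),\tag{30}$$

with each factor zero outside the stated range. The factor $\sigma_1$ increases from $0$ to $1/2$. We split the product as

$$\sigma_1\sigma_2=\tfrac12\sigma_2+\left(\sigma_1-\tfrac12\right)+q,\qquad q=\left(\tfrac12-\sigma_1\right)(1-\sigma_2)\ge0,$$

and compute the three potentials in turn.

The first term is Mestel's finite disk [16], of mass $a/\pi$. It is the superposition, with weight $dt/(\pi t)$ on $0<t<a$, of the disks $\rho/\sqrt{t^2-\rho^2}$ of radius $t$. Each of these has the conductor potential $-\arcsin\min(1,t/\rho)$. Therefore

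$$u_{\sigma_2/2}=-\frac1\pi\int_0^a\arcsin\min\left(1,\frac t\rho\right)\frac{dt}t\le\frac12\ln\frac\rho{2a}.\tag{31}$$

Equality holds for $\rho\le a$. For $\rho>a$ the inequality follows from $\rho u_{\sigma_2/2}'=\pi^{-1}\arcsin(a/\rho)<1/2$.

For the second term we use the Abel form of (25) [22],

$$u_\sigma(\rho)=-\int_\rho^\infty\frac{g(t)\,dt}{\sqrt{t^2-\rho^2}},\qquad g(t)=\frac2\pi\int_0^t\frac{\sigma(x)\,dx}{\sqrt{t^2-x^2}}.$$

The rod potential $U_1$ has this form with $g_1=\frac2\pi\arctan(1/t)$. An elementary integration shows that

$$\sigma_1(x)=\frac2\pi\int_1^x\frac{x\,dt}{(1+t^2)\sqrt{x^2-t^2}}.$$

Exchanging the order of integration, we find that $\sigma_1-\frac12$ corresponds to $g=-\min(\frac12,g_1)$. Since $g_1\le\frac12$ for $t\ge1$,

$$U_1+u_{\sigma_1-1/2}\le0,\qquad\text{with equality for }\rho\ge1.\tag{32}$$

The third term has $u_q\le0$. From (30),

$$|\rho q'|\le\frac Ca\min(\rho,\rho^{-1})\left(1+|\ln\rho|^{-1/2}+|\ln(\rho/a)|^{-1/2}\right),$$

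so (26) gives $|\rho u_q'|\le C/a$. Combining this with (31) and (32), we find that $u_*=U_1+u_{\sigma_1\sigma_2}$ satisfies

$$u_*\le\frac12\ln\frac\rho{2a}\quad(\rho>0),\qquad\rho u_*'\le\frac12+\frac Ca\quad(1\le\rho\le a).\tag{33}$$

To obtain the strict inequality (27), put $\lambda=1-a^{-1/2}$. We use the disk $\lambda\sigma_1\sigma_2$ and a black hole with $m=\lambda^2$. For $\rho\ge1$ we have $U_m'\le\lambda U_1'$. Hence $\rho u'\le\lambda(\frac12+C/a)<\frac12$ on $[1,a]$ when $a$ is large.

We also have $U_m\le U_1-\ln m$ on the equatorial plane, and $|u_{\sigma_1\sigma_2}|\le C\ln a$ by (25). Thus $u\le u_*+Ca^{-1/2}\ln a$, and (33) gives

$$2\pi\min(\rho e^{-2u})\ge4\pi a\left(1-Ca^{-1/2}\ln a\right),\qquad m+\lambda\int\sigma_1\sigma_2\,d\rho\le1+\frac a\pi.$$

We thicken each disk and let $a\to\infty$. In view of (21), the resulting smooth black holes satisfy

$$\boxed{T_{\min}/M\longrightarrow4\pi^2.}\tag{34}$$

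In the limit, $T$ is constant across the disk, as it is for a disk of counter-rotating light.

Table I compares these results with the earlier ones.

**Table I.** Upper bounds on the minimum orbital period. In the last three rows, the spacetime has the form (1) and satisfies (a) and (b).

| Black holes | Conditions on matter | Upper bound | Optimality |
|---|---|---|---|
| Five explicit families [3] | Fixed by the solution | $6\sqrt3\pi M$ | Attained by Schwarzschild |
| Static spherical [5,8] | Energy conditions | $6\sqrt3\pi M$ | Attained by Schwarzschild |
| Static axisymmetric | Dominant, strong and trace conditions, $p\ge0$ | $4\pi^2M$ | Approached by disks |
| Rotating axisymmetric | Null condition, $p\ge0$ | $4\pi^2M$ | Approached in the static limit |
| Rotating axisymmetric | Null condition | $4\pi^2(M+\Theta)$ | Coefficient of $M$ is optimal |

## V. Conclusions

We studied the minimum orbital period of stationary axisymmetric black holes with general exterior matter. The conjectured bound $6\sqrt3\pi M$ does not survive the loss of spherical symmetry. A narrow ring of matter near the photon sphere delays equatorial light by more than its mass accounts for, while obeying the dominant, strong and trace energy conditions.

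A universal bound nevertheless exists. The null energy condition implies $T_{\min}\le4\pi^2(M+\Theta)$. For non-negative meridional pressure, the supremum of $T_{\min}/M$ is exactly $4\pi^2$, about 21% above the Schwarzschild value. Equivalently, for reflection-symmetric black holes in this class, the greatest equatorial angular velocity of light is at least $1/(2\pi M)$, and this value cannot be raised.

Our results concern circles about the symmetry axis in circular spacetimes. The matter in the examples is specified by its stress tensor, and we make no claim about its stability. It remains open whether the tension term $\Theta$ can be dropped under the dominant energy condition, and whether a similar bound holds in the presence of meridional circulation.
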